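\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\MW}{\operatorname{MW}}

\begin{document}
\title[Fundamental groups of genus-one fibered threefolds]{On CHL quotients and the fundamental groups of genus-one fibered Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups that occur as the fundamental group of a genus-one fibered Calabi--Yau threefold. They are abelian of order at most nine, and they are exactly the Mordell--Weil torsion groups of rational elliptic surfaces. The reason is geometric: the universal cover is always pulled back, birationally, from an isogeny of rational elliptic surfaces. Nothing is assumed about sections, flatness, or the singularities of the base. We also find the multiple fibers that carry the fundamental group, and show that only two nontrivial groups are compatible with a K3 fibration.
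\end{abstract}
\maketitle

\section{Introduction}
The torsion subgroup of the Mordell--Weil group of a rational elliptic surface is one of nine groups \cite{OSh}. Writing $\Z_n=\Z/n\Z$, they are
\begin{equation}\label{eqn:list}
\{1\},\quad \Z_2,\quad \Z_3,\quad \Z_4,\quad \Z_5,\quad \Z_6,\quad \Z_2\times\Z_2,\quad \Z_2\times\Z_4,\quad \Z_3\times\Z_3 .
\end{equation}
Such a group acts on the surface by translations, and the quotient map is a fiberwise isogeny.

In their work on F-theory and the CHL string, Clingher and Malmendier \cite{CM} relate two kinds of symmetry of an elliptic K3 surface. The first is translation by a two-torsion section. The second is an involution that moves the base, as in a CHL orbifold. They pass from one to the other by changing the ruling of a double quadric. When both are present, the K3 surface covers a rational elliptic surface with a two-torsion section. They also discuss whether orders other than two can play the same role \cite[Sec.~2]{CM}.

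We take up this question for F-theory on Calabi--Yau threefolds, and for arbitrary finite groups. Here the counterpart of a CHL orbifold is a free quotient that carries a genus-one fibration. The question is therefore which finite groups are fundamental groups of genus-one fibered Calabi--Yau threefolds. Many examples are known, and special families have been classified. To our knowledge, no general classification was available.

Our main result, Theorem~\ref{thm:main}, is that \emph{the fundamental group $G$ of a genus-one fibered Calabi--Yau threefold, if finite, is one of the groups in~(\ref{eqn:list}), and that all of them occur.} More precisely, $G$ acts faithfully on the base of the universal cover, and this action is birationally the translation action of a group of torsion sections on a rational elliptic surface. So the link between base symmetries and torsion sections that appears in \cite{CM} holds for every such quotient. The threefold may have canonical singularities, and the list remains valid for all threefolds of Kodaira dimension zero that are birationally fibered by curves of genus one.

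The difficulty lies in the base. It can have non-Gorenstein singularities, over which the fibration need not be flat, and its smooth locus can have infinite fundamental group. For example, let $E$ be the elliptic curve with an automorphism of order three. The crepant resolution of $E^3/\Z_3$ is simply connected and fibers over $E^2/\Z_3$. Our key step, Proposition~\ref{prop:fixed}, shows that on the minimal resolution of the base of the universal cover, $G$ acts with determinant one at every fixed point. The proof combines Kodaira's description of multiple fibers with an integrality property of the Newton polygon of the Weierstrass coefficients.

Section~\ref{sec:physics} describes the physical setting and earlier work. In Section~\ref{sec:constructions} we fix notation and recall examples. In Section~\ref{sec:base} we analyze the action of $G$ on the base, and in Section~\ref{sec:geometry} we construct the rational elliptic surface and prove the main theorem. Section~\ref{sec:special} treats multiple fibers and K3 fibrations. Section~\ref{sec:summary} discusses the results and their limits.

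\section{Free quotients in F-theory and the CHL string}\label{sec:physics}
In eight dimensions the CHL string is a $\Z_2$-orbifold. Bershadsky, Pantev and Sadov \cite{BPS} proposed an F-theory dual with monodromy in $\Gamma_0(2)$, and considered other levels as well. In seven dimensions, de Boer et al.\ \cite{dB} found $\Z_N$-orbifolds for $2\le N\le 6$. Their F-theory duals are free quotients of the product of an elliptic K3 surface and a circle, where the group rotates the base of the elliptic fibration.

In six dimensions with minimal supersymmetry, the analogous backgrounds are free quotients of genus-one fibered Calabi--Yau threefolds. These were studied by Anderson, Grassi, Gray and Oehlmann \cite{AGGO,AGO}. The framework of \cite{AGO} takes a cyclic group and a smooth base, and requires the fixed points in the base to be isolated and to give singularities of type $A$. Multiple fibers over these points keep the threefold smooth. The same threefolds are used in heterotic model building, where a nontrivial fundamental group allows for Wilson lines. For that purpose Bouchard and Donagi \cite{BD} classified the fibration-preserving free actions of finite abelian groups on smooth fiber products of rational elliptic surfaces. Anderson, Gray and Hammack \cite{AGH} catalogued fibrations on free quotients of complete intersections in products of projective spaces.

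On the mathematical side, Grassi \cite{Gra} and Gross \cite{Gro} established the birational structure and boundedness of elliptic Calabi--Yau threefolds. Calabi--Yau threefolds with infinite fundamental group were classified by Oguiso and Sakurai \cite{OS} and by Hashimoto and Kanazawa \cite{HK}, so the finite case is the one that remains. Hajouji and Oehlmann \cite{HO} obtained the list~(\ref{eqn:list}) for a different invariant, the Mordell--Weil torsion of an elliptic Calabi--Yau threefold.

The closest precedent for our argument is the work of Miyanishi and Zhang \cite{MZ} on fundamental groups of smooth loci of Gorenstein del Pezzo surfaces. Section~\ref{sec:geometry} is in essence a form of their result, and Section~\ref{sec:base} is what makes it applicable. No physical input is used in the proofs.

\section{Constructions of Calabi--Yau threefolds}\label{sec:constructions}
\subsection{Notions for genus-one fibrations}\label{ssec:notions}
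A \emph{Calabi--Yau threefold} is a normal complex projective threefold $X$ with canonical singularities and $\omega_X\cong\OO_X$. We fix a generator $\Omega$ of $\omega_X$. We assume that $G=\pi_1(X)$ is finite, and denote the universal cover by $\tX$.

Resolving canonical singularities does not change the fundamental group \cite{Ta}. Hence $H^1(\tX,\OO)=0$, and $H^2(\tX,\OO)=0$ by Serre duality. Thus a resolution of $\tX$ is simply connected and has no nonzero holomorphic two-form.

A \emph{genus-one fibration} is a surjective morphism $\pi:X\to B$ with connected fibers onto a normal projective surface. By adjunction, its general fiber is a smooth curve of genus one. Let $\tX\to\tB\to B$ be the Stein factorization, and let $S$ be the minimal resolution of $\tB$. The group $G$ acts on $\tB$ and on $S$, and $B=\tB/G$.

Let $v$ be a divisorial valuation of $\C(B)$. Choose a smooth projective model $T$ of $B$ on which $v$ is given by a prime divisor $D$, and a resolution $Y$ of $X$ that maps to $T$. Let $\Delta$ be a small disc in a general very ample curve on $T$, centered at a point of $D$. Its preimage $Y_\Delta$ is a smooth elliptic surface. The central fiber of the relatively minimal model of $Y_\Delta$ is called the \emph{fiber over $v$}. Kodaira's classification \cite[Ch.~V]{BHPV} gives three facts:
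\begin{enumerate}
\item[(a)] If the fiber is of additive type, then it is not multiple and $Y_\Delta$ is simply connected.
\item[(b)] Otherwise it has type ${}_mI_r$ with $m\ge1$ and $r\ge0$, and the Jacobian is semistable at $v$. For $r=0$ the monodromy is trivial. For $r\ge1$ the vanishing cycle, that is, the primitive monodromy-invariant class in a nearby fiber, is null-homotopic in $Y_\Delta$.
\item[(c)] If the fiber has multiplicity $m$, then after shrinking $\Delta$ there is a disc in $Y_\Delta$ that covers $\Delta$ with degree $m$.
\end{enumerate}

\subsection{Quotients of fiber products}
The following examples are among those of \cite{BD}.

\begin{proposition}\label{prop:examples}
Every group in~(\ref{eqn:list}) is the fundamental group of a smooth genus-one fibered Calabi--Yau threefold.
\end{proposition}
\begin{proof}
Let $R\to\PP^1$ be a rational elliptic surface with $\MW(R)_{\rm tor}=G$. Let $R'$ be a second copy, moved by an automorphism of $\PP^1$ so that no point lies under singular fibers of both. Then $\tX=R\times_{\PP^1}R'$ is smooth and simply connected, with trivial canonical bundle \cite{Sch}.

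The diagonal translation action of $G$ preserves the three-form. It is free, because over each point of $\PP^1$ one of the two fibers is smooth, and $G$ acts freely on a smooth fiber. The required fibration is $\tX/G\to R/G$.
\end{proof}

\subsection{Quotients of pencils of double quadrics}\label{ssec:tetra}
Let the group $\{z\mapsto\pm z^{\pm1}\}\cong\Z_2\times\Z_2$ act diagonally on $(\PP^1)^4$. Only finitely many points have nontrivial stabilizer. The binary forms
\[
p_1=z_0^2+z_1^2,\qquad p_2=z_0^2-z_1^2,\qquad p_3=z_0z_1
\]
are eigenvectors, and at most one of them vanishes at any point of $\PP^1$. So the sections $p_i\boxtimes p_i\boxtimes p_j\boxtimes p_j$ of $\OO(2,2,2,2)$ are invariant and have no common zero.

A general linear combination of them defines a smooth simply connected Calabi--Yau threefold on which the group acts freely. Its quotients by $\Z_2$ and by $\Z_2\times\Z_2$ have $h^1(\OO)=h^2(\OO)=\chi(\OO)=0$, so they are again Calabi--Yau. The projections to two factors and to one factor descend to a genus-one fibration and a K3 fibration. The K3 fibers are double quadrics.

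\section{The action on the base}\label{sec:base}
\subsection{The general fiber}
We first show that the general fiber does not contribute to the fundamental group.

\begin{lemma}\label{lem:faithful}
For a general fiber $F$ of $\pi$, the map $\pi_1(F)\to G$ is trivial. Hence $G$ acts faithfully on $\tB$, and the generic fiber of $\tX\to\tB$ is the base change of the generic fiber of $\pi$.
\end{lemma}
\begin{proof}
The kernel $\Lambda\subset\pi_1(F)=H_1(F,\Z)$ is stable under monodromy. If the fiber over some divisorial valuation is additive, then $\Lambda=H_1(F,\Z)$ by~(a). Assume that no such valuation exists, and let $Y\to T$ be as in Section~\ref{ssec:notions}.

Suppose that the $j$-invariant is constant. Then the monodromy group is finite, and by~(b) the monodromy around every divisor of $T$ is trivial. So the monodromy becomes trivial on a finite \'etale cover $T'\to T$. By the global invariant cycle theorem \cite{De}, the restriction map
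\[
H^1(Y\times_TT',\Q)\longrightarrow H^1(F,\Q)
\]
is surjective. This is impossible, since $\pi_1(Y)=G$ is finite.

So $j$ is not constant. Let $N\ge3$ be a multiple of $|G|$, so that $N H_1(F,\Z)\subset\Lambda$. Let $\Gamma\subset \mathrm{SL}_2(\Z_N)$ be the monodromy group on $H_1(F,\Z_N)$. After blowing up $T$, the Jacobian defines a surjective morphism $T\to X(N)/\Gamma$, where $X(N)$ is the compact modular curve of level $N$.

The cusps of $X(N)$ correspond, through the vanishing cycle, to the pairs $\pm\lambda$ of elements of order $N$ in $H_1(F,\Z_N)$. Every cusp of $X(N)/\Gamma$ is the image of a divisor of $T$, and the fiber over that divisor has type ${}_mI_r$ with $r\ge1$. By~(b) and the monodromy invariance of $\Lambda$, every element of order $N$ lies in the image of $\Lambda$. These elements generate $H_1(F,\Z_N)$, so $\Lambda=H_1(F,\Z)$.

The preimage of $F$ in $\tX$ is therefore a union of $|G|$ disjoint copies of $F$, permuted simply transitively by $G$. This gives the remaining claims.
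\end{proof}

For a subgroup $H\subset G$, the quotient $\tX/H$ is a Calabi--Yau threefold with a genus-one fibration over $\tB/H$.

\begin{lemma}\label{lem:ramification}
Let $v$ be a divisorial valuation of $\C(\tB)$, let $v'$ be its restriction to $\C(\tB)^H$, and let $e$ be the ramification index. Then $e$ divides the multiplicity of the fiber of $\tX/H$ over $v'$. In particular, if $e>1$, the Jacobian of $\tX/H$ is semistable at $v'$.
\end{lemma}
\begin{proof}
Choose $Y\to T$ and $\Delta$ for $\tX/H$ and $v'$, and let $m$ be the multiplicity. Let $\widetilde T$ be the normalization of $T$ in $\C(\tB)$. This is a Galois cover, so the preimage of $\Delta$ in $\widetilde T$ is a union of discs, each of degree $e$ over $\Delta$.

The disc given by~(c) lifts to the \'etale cover $Y\times_{\tX/H}\tX$ of $Y$, which maps to $\widetilde T$. So a cover of $\Delta$ of degree $m$ factors through one of degree $e$, and $e$ divides $m$. The last claim follows from (a) and~(b).
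\end{proof}

\subsection{The Weierstrass coefficients}
Write the Jacobian of the generic fiber of $\pi$ as
\[
y^2=x^3+fx+g,\qquad f,g\in\C(B),
\]
and regard $\eta=dx/y$ as a holomorphic one-form on the generic fiber. Then $\Omega=\eta\wedge\theta$ for a unique rational two-form $\theta$ on $B$. A change of equation replaces $(f,g,\theta)$ by $(\lambda^4f,\lambda^6g,\lambda\theta)$. Hence the tensors
\begin{equation}\label{eqn:phi}
\varphi_4=f\,\theta^{-4},\qquad \varphi_6=g\,\theta^{-6}
\end{equation}
do not depend on the equation. By Lemma~\ref{lem:faithful}, their pullbacks to $\tB$ can be computed from an equation over any field between $\C(B)$ and $\C(\tB)$.

On a smooth model of $\tB$ they are rational sections of $-4K$ and $-6K$, not both zero. For a prime divisor $D$ on such a model we set
\begin{equation}\label{eqn:mu}
\mu(D)=\min\big\{\tfrac14\ord_D\varphi_4,\ \tfrac16\ord_D\varphi_6\big\},
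\end{equation}
with $\ord_D0=\infty$.

\begin{lemma}\label{lem:mu}
One has $\mu(D)<1$ for every $D$. If $D$ is the strict transform of a curve in $\tB$, then also $\mu(D)\ge0$.
\end{lemma}
\begin{proof}
Choose an equation over $\C(\tB)$ that is minimal at $D$. Then
\[
c=\min\big\{\tfrac14\ord_Df,\ \tfrac16\ord_Dg\big\}\in[0,1),
\]
and $\mu(D)=c-k$ with $k=\ord_D\theta$. Let $z$ be a local equation of $D$. Take smooth models of $\tX$ and of the Jacobian over the given surface.

For $l\in\Z$, the form $z^{-l}\Omega$ is regular over the generic point of $D$ if and only if it is square integrable over a neighborhood of a general point of $D$. The smooth fibers of the two models are isomorphic, compatibly with $\eta$. By Fubini's theorem, the condition is therefore the same as for the form $z^{-l}\eta\wedge\theta$ on the Jacobian. Over the generic point of $D$, the minimal Weierstrass model has only Du Val singularities, and $\eta$ generates its relative dualizing sheaf. So the condition holds if and only if $l\le k$.

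Since $\tX$ has canonical singularities, $\Omega$ is regular on every smooth model. Hence $k\ge0$. If $D$ comes from a curve in $\tB$, some prime divisor of $\tX$ dominates that curve, and $\Omega$ does not vanish along it. Then $z^{-1}\Omega$ is not regular, so $k=0$.
\end{proof}

\begin{lemma}\label{lem:regular}
The sections $\varphi_4$ and $\varphi_6$ are regular on $S$, and $S$ is rational.
\end{lemma}
\begin{proof}
Put $\Theta=\sum_D\mu(D)D$ on $S$ and $M=-12(K_S+\Theta)$. If both sections are nonzero, then
\[
\operatorname{div}(\varphi_4^3)-12\Theta\qquad\text{and}\qquad\operatorname{div}(\varphi_6^2)-12\Theta
\]
are effective divisors in the class $M$ with no common component. If one section is zero, then $M\sim0$. In both cases $M$ is nef.

Write $\Theta=\Theta'+\Theta''$, where $\Theta'$ is exceptional over $\tB$ and $\Theta''$ has no exceptional component. By Lemma~\ref{lem:mu}, $\Theta''\ge0$. Since $S$ is the minimal resolution, every exceptional curve $E$ has $K_S\cdot E\ge0$. Therefore
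\[
\Theta'\cdot E=-K_S\cdot E-\tfrac1{12}M\cdot E-\Theta''\cdot E\le0 .
\]
The negativity lemma gives $\Theta'\ge0$. So $\Theta\ge0$, which is the first claim.

A resolution of $\tX$ maps onto $S$ with connected fibers. Hence $S$ is simply connected and $p_g(S)=0$. We have just seen that $-12K_S$ is effective. If $2K_S$ were effective too, then $K_S$ would be torsion, hence trivial, contradicting $p_g(S)=0$. So $S$ is rational by Castelnuovo's criterion.
\end{proof}

\subsection{The fixed points}
We can now prove the key step.

\begin{proposition}\label{prop:fixed}
Let $\sigma\in G$ be nontrivial, and let $p\in S$ be fixed by $\sigma$. Then $d\sigma_p$ has determinant one. In particular, $p$ is an isolated fixed point.
\end{proposition}
\begin{proof}
Let $n$ be the order of $\sigma$ and $\zeta=e^{2\pi i/n}$. Choose local parameters $s,t$ at $p$ on which $\sigma$ acts by $\zeta^a$ and $\zeta^b$. Since the action is faithful, the lattice
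\[
L=\Z^2+\Z\cdot\tfrac1n(a,b)
\]
satisfies $L/\Z^2\cong\langle\sigma\rangle$. By Lemma~\ref{lem:regular},
\[
\varphi_4=F_4(s,t)\,(ds\wedge dt)^{-4},\qquad \varphi_6=F_6(s,t)\,(ds\wedge dt)^{-6}
\]
with $F_4$ and $F_6$ regular at $p$.

Let $P$ be the convex hull of the quadrants $\frac1k(i,j)+\mathbb{R}_{\ge0}^2$, where $k\in\{4,6\}$ and $s^it^j$ runs over the monomials in the Taylor series of $F_k$. For $w\in\mathbb{R}^2_{\ge0}$, let $\nu(w)$ be the minimum of $w_1\alpha+w_2\beta$ over $(\alpha,\beta)\in P$. A primitive vector $w\in\Z^2_{\ge0}$ defines a monomial valuation, with divisor $E_w$. The form $ds\wedge dt$ has order $w_1+w_2-1$ along $E_w$, so
\begin{equation}\label{eqn:muw}
1-\mu(E_w)=w_1+w_2-\nu(w).
\end{equation}
Lemma~\ref{lem:mu} now gives
\begin{equation}\label{eqn:three}
\nu(1,0)<1,\qquad \nu(0,1)<1,\qquad \nu(1,1)<2 .
\end{equation}

\smallskip\noindent\emph{Step 1: If $u\in L$ is primitive, has positive coordinates, and is not in $\Z^2$, then $u_1+u_2-\nu(u)\in\Z$.}

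Let $e>1$ be the order of $u$ in $L/\Z^2$. Then $w=eu$ is primitive in $\Z^2$. The function field of $E_w$ is generated by $s^{w_2}/t^{w_1}$. So the inertia group of $E_w$ in $\langle\sigma\rangle$ is $(L\cap\Q w)/\Z w$, which has order $e$.

Let $E'$ be the divisor below $E_w$ on a smooth model of $\tB/\langle\sigma\rangle$. By Lemma~\ref{lem:ramification}, the Jacobian is semistable at $E'$. It therefore has an equation over $\C(\tB)^{\langle\sigma\rangle}$ with $\min\{\ord_{E'}f,\ord_{E'}g\}=0$. For the corresponding form $\theta$ we get $\mu(E_w)=-\ord_{E_w}\theta$. The Hurwitz formula gives
\[
1-\mu(E_w)=1+\ord_{E_w}\theta=e\,(1+\ord_{E'}\theta)\in e\Z .
\]
Now use~(\ref{eqn:muw}) and divide by $e$.

\smallskip\noindent\emph{Step 2: Every vertex $(\alpha,\beta)$ of $P$ is integral and satisfies}
\begin{equation}\label{eqn:congruence}
(1-\alpha)\,a+(1-\beta)\,b\equiv0 \pmod n .
\end{equation}

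There is an open cone in the positive quadrant on which $\nu(u)=\alpha u_1+\beta u_2$. It contains a basis $u,u'$ of $L$. Any two of the vectors $u$, $u'$, $u+u'$ form a basis of $L$. Since $L\ne\Z^2$, at most one of the three lies in $\Z^2$. By Step~1, the linear form $(1-\alpha)u_1+(1-\beta)u_2$ is integral on a basis of $L$, hence on all of $L$. Evaluating it on $(1,0)$, $(0,1)$ and $\frac1n(a,b)$ proves the claim.

\smallskip\noindent\emph{Step 3: The origin is a vertex of $P$.}

By~(\ref{eqn:three}) and integrality, $P$ has a vertex on each coordinate axis, and a vertex with $\alpha+\beta\le1$. Suppose that the origin is not a vertex. After exchanging $s$ and $t$ if necessary, $(1,0)$ is a vertex, and~(\ref{eqn:congruence}) gives $b\equiv0$. The vertex of the form $(0,\beta)$ then gives $a\equiv0$. This contradicts $\sigma\ne1$.

\smallskip
At the origin, (\ref{eqn:congruence}) reads $a+b\equiv0\pmod n$, which is the assertion.
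\end{proof}

\section{The geometric description of the universal cover}\label{sec:geometry}
Call an action of a finite group on a smooth surface \emph{admissible} if it is faithful and every element has determinant one at each of its fixed points. A nontrivial element then fixes no curve pointwise. By Section~\ref{sec:base}, $G$ acts admissibly on the rational surface $S$.

\begin{lemma}\label{lem:curve}
For an admissible action, suppose that an element $\sigma$ of order $n\ge2$ preserves a smooth rational curve $C$. Then $C^2\equiv-2\pmod n$. In particular, every $(-1)$-curve has trivial stabilizer.
\end{lemma}
\begin{proof}
The element $\sigma$ acts on $C$ with order $n$, as a rotation by a primitive $n$-th root of unity $\zeta$. For an equivariant line bundle of degree $d$ on $C$, the eigenvalues at the two fixed points have ratio $\zeta^{\pm d}$. For the canonical bundle of the surface, both eigenvalues are one. So $n$ divides $K\cdot C=-2-C^2$.
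\end{proof}

\begin{proposition}\label{prop:RES}
Let a finite group $G$ act admissibly on a smooth projective rational surface $S$. Then there are a rational elliptic surface $R$ with a section, an embedding $G\subset\MW(R)_{\rm tor}$, and a birational map $S\dashrightarrow R$ that carries the action of $G$ to the action by translations.
\end{proposition}
\begin{proof}
We may assume $G\ne\{1\}$. We first reduce to a weak del Pezzo surface, that is, a surface with $-K$ nef and big.

Consider an orbit of pairwise disjoint $(-1)$-curves. By Lemma~\ref{lem:curve}, $G$ permutes these curves freely, so contracting them preserves admissibility. By the equivariant minimal model program \cite[Sec.~3]{DI}, such contractions lead to a surface $S_0$ of one of two kinds. Either $S_0$ is a del Pezzo surface, or it is a $G$-equivariant conic bundle in which the two components of each singular fiber are exchanged by some element of $G$.

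In the second case there are no singular fibers. Indeed, suppose that $\sigma$ exchanges the two components of one. Then $\sigma^2$ preserves a $(-1)$-curve, so $\sigma^2=1$. At the node, $d\sigma$ is an involution of determinant one, so it equals $-1$. It then cannot exchange the two tangent directions. Hence $S_0$ is a Hirzebruch surface $\mathbb{F}_k$, which is a weak del Pezzo surface if $k\le2$.

Suppose that $k\ge3$. The negative section is invariant, so $G$ acts faithfully on it and on the base $\PP^1$. Every element preserves some fiber, so $G$ has exponent two by Lemma~\ref{lem:curve}. As a subgroup of $\mathrm{PGL}(2,\C)$ it has order $2$ or $4$. Lemma~\ref{lem:curve}, applied to the negative section, shows that $k$ is even. Thus $k\ge|G|$. The elementary transformation along a general $G$-orbit gives an admissible action on $\mathbb{F}_{k-|G|}$. Repeating this, we reach $k\le2$.

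So we may assume that $S_0$ is a weak del Pezzo surface. The stabilizers of points lie in $\mathrm{SL}(2,\C)$. Hence $S_0/G$ has Du Val singularities, and the quotient map is \'etale over the smooth locus. The minimal resolution $V$ of $S_0/G$ is then a weak del Pezzo surface of degree $d=K_{S_0}^2/|G|\ge1$.

The system $|{-K_V}|$ has dimension $d$ and no fixed part. It is free of base points if $d\ge2$, and its general member is a smooth curve of genus one \cite[Sec.~8.3]{Do}. Such a member is disjoint from the $(-2)$-curves. A general pencil in $|{-K_V}|$ has $d$ distinct transversal base points.

Pull this pencil back to $S_0$. We obtain a pencil of $G$-invariant anticanonical curves with distinct transversal base points. Its general member $C$ is an \'etale $G$-cover of a smooth curve of genus one, and $C$ is connected because it is nef and big.

Blowing up the base points gives a rational elliptic surface $R$, on which the exceptional curves are sections. The group $G$ preserves every fiber and acts freely on the general one. It therefore acts by translations, which are given by torsion sections.
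\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:main}
Let $X\to B$ be a genus-one fibered Calabi--Yau threefold with finite fundamental group $G$.
\begin{enumerate}
\item There are a rational elliptic surface $R$, an embedding $G\subset\MW(R)_{\rm tor}$, and a birational map $B\dashrightarrow R/G$, such that the universal cover of $X$ is birational to the pullback of $X$ along the isogeny $R\to R/G$.
\item The group $G$ is one of the nine groups in~(\ref{eqn:list}). In particular, it is abelian of order at most nine.
\item Each of the nine groups occurs with $X$ smooth.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:faithful} and~\ref{lem:regular} and Proposition~\ref{prop:fixed}, we can apply Proposition~\ref{prop:RES} to $S$. Together with the last claim of Lemma~\ref{lem:faithful}, this gives~(1). The list~(\ref{eqn:list}) is closed under passing to subgroups, which gives~(2). Part~(3) is Proposition~\ref{prop:examples}.
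\end{proof}

\begin{remark}\normalfont
If $|G|\ge5$, the surface $R$ is extremal and is determined by $G$ \cite{OSh,MP}. For $G=\Z_5$, $\Z_6$, $\Z_2\times\Z_4$ and $\Z_3\times\Z_3$, its singular fibers are, respectively,
\[
2I_5+2I_1,\qquad I_6+I_3+I_2+I_1,\qquad 2I_4+2I_2,\qquad 4I_3 .
\]
For $G=\Z_2$, the surface $R$ belongs to the family of rational elliptic surfaces with two-torsion that is used in \cite[Sec.~5]{CM}.
\end{remark}

The list also holds under a purely birational hypothesis.

\begin{corollary}\label{cor:kappa}
Let $Y$ be a smooth projective threefold of Kodaira dimension zero with finite fundamental group. Suppose that $Y$ is birational to a threefold fibered over a surface in curves of genus one. Then $\pi_1(Y)$ is one of the groups in~(\ref{eqn:list}).
\end{corollary}
\begin{proof}
Suppose first that $p_g(Y)=1$. By \cite[Thm.~1.1]{Gra}, there is a minimal model $X$ of $Y$ on which the fibration is a morphism. By abundance for threefolds \cite{Ko}, $K_X$ is torsion, and it is trivial because it has a section. Since $\pi_1(X)=\pi_1(Y)$, Theorem~\ref{thm:main} applies.

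If $p_g(Y)=0$, then $\chi(\OO_Y)=1+h^2(\OO_Y)\ge1$. The universal cover $\widetilde Y$ has Kodaira dimension zero, so $\chi(\OO_{\widetilde Y})\le4$ by \cite{Ka}, applied to a minimal model. Hence $|\pi_1(Y)|\le4$, and all groups of order at most four appear in~(\ref{eqn:list}).
\end{proof}

Deformations and flops of smooth threefolds preserve the fundamental group. So do conifold transitions, since they only collapse disjoint two-spheres and three-spheres. This gives the following consequence.

\begin{corollary}\label{cor:web}
Let $X$ be a smooth Calabi--Yau threefold whose fundamental group is finite and not in~(\ref{eqn:list}). Then no sequence of deformations, flops and conifold transitions leads from $X$ to a genus-one fibered Calabi--Yau threefold.
\end{corollary}

This applies to the quotient of the quintic by $\Z_5\times\Z_5$. It also applies to every example with finite non-abelian fundamental group, such as those of \cite{Be,BCD}.

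\section{Multiple fibers and K3 fibrations}\label{sec:special}
\subsection{The multiple fibers}
The surface $S/G$ has a birational morphism to $B$, which is an isomorphism when $\tB$ is smooth. Its singularities depend only on $G$.

\begin{table}[ht]
\begin{tabular}{c|c|c}
$G$ & singularities of $S/G$ & K3 fibration possible\\ \hline
$\Z_2$ & $4A_1$ & yes\\
$\Z_3$ & $3A_2$ & no\\
$\Z_4$ & $2A_3+A_1$ & no\\
$\Z_5$ & $2A_4$ & no\\
$\Z_6$ & $A_5+A_2+A_1$ & no\\
$\Z_2\times\Z_2$ & $6A_1$ & yes\\
$\Z_2\times\Z_4$ & $2A_3+2A_1$ & no\\
$\Z_3\times\Z_3$ & $4A_2$ & no
\end{tabular}
\medskip
\caption{The non-simply connected cases}\label{tab:cases}
\end{table}

\begin{proposition}\label{prop:fibers}
The singularities of $S/G$ are those in Table~\ref{tab:cases}. Each point of type $A_{n-1}$ is the center of a divisorial valuation over which $X$ has a multiple fiber of multiplicity divisible by $n$. The degree of every multisection of $X\to B$ is divisible by the exponent of $G$.
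\end{proposition}
\begin{proof}
We count fixed points as Mukai does for K3 surfaces \cite{Mu}. Let $\sigma\in G$ have order $n\ge2$. At a fixed point $p$, its eigenvalues are primitive $n$-th roots of unity $\zeta_p^{\pm1}$. Since $S$ is rational, the holomorphic Lefschetz formula reads
\[
\sum_p|1-\zeta_p|^{-2}=1 .
\]
For $n=2,3,4,6$, the summands equal $\frac14,\frac13,\frac12,1$. For $n=5$ they equal $(5\pm\sqrt5)/10$. So for $n=2,3,4,5,6$ there are $4,3,2,2,1$ fixed points, respectively.

Stabilizers are finite abelian subgroups of $\mathrm{SL}(2,\C)$, hence cyclic. An orbit with stabilizer $\Z_n$ has $|G|/n$ points and gives one singularity of type $A_{n-1}$. Sorting the fixed points by stabilizer yields the table.

For instance, in $\Z_2\times\Z_4$ each of the two cyclic subgroups of order four fixes a single orbit of two points. These four points are all the fixed points of their common involution. Each of the other two involutions fixes a single orbit of four points.

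At a point with stabilizer $\Z_n$, take local parameters that are eigenvectors. The monomial valuation with weights $(1,n-1)$ has inertia group $\Z_n$. By Lemma~\ref{lem:ramification}, the corresponding fiber has multiplicity divisible by $n$. The multiplicity of any fiber divides the degree of any multisection, as one sees on $Y_\Delta$. Finally, every element of $G$ has a fixed point, so its order divides one of the integers $n$.
\end{proof}

In particular, when $\tB$ is smooth, the conditions of \cite{AGO} that the fixed points be isolated and of type $A$ hold automatically.

\subsection{K3 fibrations}
The last column of Table~\ref{tab:cases} comes from an elementary complement to Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:K3}
Let $X$ be a smooth Calabi--Yau threefold with finite fundamental group $G$, and with a morphism to a curve whose general fiber is a K3 surface. Then $G$ is trivial, $\Z_2$ or $\Z_2\times\Z_2$. All three cases occur, with $X$ also genus-one fibered.
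\end{proposition}
\begin{proof}
Let $\tX\to C$ be the Stein factorization of the induced map. Since $\tX$ is simply connected, $C=\PP^1$. Since a K3 surface is simply connected, $G$ acts faithfully on $C$.

The map $\tX\to C$ is flat, so every scheme-theoretic fiber has $\chi(\OO)=2$. Each element of $G$ preserves some fiber and acts freely on it, so its order divides two. A subgroup of $\mathrm{PGL}(2,\C)$ of exponent at most two is one of the three groups. The examples are those of Section~\ref{ssec:tetra}.
\end{proof}

\section{Summary of results and discussion}\label{sec:summary}
Theorem~\ref{thm:main} classifies the finite fundamental groups of genus-one fibered Calabi--Yau threefolds, and shows that each one comes from an isogeny of rational elliptic surfaces. Table~\ref{tab:cases} gives the orbifold points that the base must carry in each case. The examples of \cite{BD}, although very special, thus exhibit every group that can occur.

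The result matches the expectations recalled in Section~\ref{sec:physics}. The nontrivial cyclic groups in~(\ref{eqn:list}) have orders two to six, as do the CHL orbifolds in seven dimensions. A fiberwise use of the eight-dimensional duality requires a K3 fibration, and then only elements of order two survive. This comparison is an interpretation. We have not constructed heterotic duals of these threefolds.

Corollary~\ref{cor:web} bears on the proposal \cite{AGNT} to connect all Calabi--Yau threefolds to genus-one fibered ones. For any finite group outside~(\ref{eqn:list}), such a connection must use a transition that changes the fundamental group.

Two neighboring problems are not settled here. First, we bound the group by which one divides, and not the Tate--Shafarevich group, so the bound on discrete gauge symmetries asked for in \cite{AGO} does not follow. Second, the list does not extend to fibrations by abelian surfaces. There the general fiber can contribute to the fundamental group, and $\Z_8\times\Z_8$ occurs \cite{Schn}.

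\begin{thebibliography}{99}
\bibitem{AGGO} L.~Anderson, A.~Grassi, J.~Gray and P.-K.~Oehlmann, \emph{F-theory on quotient threefolds with $(2,0)$ discrete superconformal matter}, arXiv:1801.08658.
\bibitem{AGH} L.~Anderson, J.~Gray and B.~Hammack, \emph{Fibrations in non-simply connected Calabi--Yau quotients}, arXiv:1805.05497.
\bibitem{AGNT} L.~Anderson, J.~Gray, R.~Nally and W.~Taylor, \emph{An elliptic approach to Reid's fantasy}, arXiv:2606.08427.
\bibitem{AGO} L.~Anderson, J.~Gray and P.-K.~Oehlmann, \emph{F-theory on quotients of elliptic Calabi--Yau threefolds}, arXiv:1906.11955.
\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{Be} A.~Beauville, \emph{A Calabi--Yau threefold with non-abelian fundamental group}, in: New trends in algebraic geometry, Cambridge Univ. Press, 1999.
\bibitem{BPS} M.~Bershadsky, T.~Pantev and V.~Sadov, \emph{F-theory with quantized fluxes}, Adv. Theor. Math. Phys. \textbf{3} (1999).
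\bibitem{dB} J.~de Boer, R.~Dijkgraaf, K.~Hori, A.~Keurentjes, J.~Morgan, D.~Morrison and S.~Sethi, \emph{Triples, fluxes, and strings}, Adv. Theor. Math. Phys. \textbf{4} (2000).
\bibitem{BD} V.~Bouchard and R.~Donagi, \emph{On a class of non-simply connected Calabi--Yau threefolds}, arXiv:0704.3096.
\bibitem{BCD} V.~Braun, P.~Candelas and R.~Davies, \emph{A three-generation Calabi--Yau manifold with small Hodge numbers}, Fortschr. Phys. \textbf{58} (2010).
\bibitem{CM} A.~Clingher and A.~Malmendier, \emph{On the duality of F-theory and the CHL string in seven dimensions}, Comm. Math. Phys. \textbf{393} (2022).
\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).
\bibitem{Do} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.
\bibitem{DI} I.~Dolgachev and V.~Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, Progr. Math. \textbf{269}, Birkh\"auser, 2009.
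\bibitem{Gra} A.~Grassi, \emph{On minimal models of elliptic threefolds}, Math. Ann. \textbf{290} (1991).
\bibitem{Gro} M.~Gross, \emph{A finiteness theorem for elliptic Calabi--Yau threefolds}, Duke Math. J. \textbf{74} (1994).
\bibitem{HO} N.~Hajouji and P.-K.~Oehlmann, \emph{Modular curves and Mordell--Weil torsion in F-theory}, arXiv:1910.04095.
\bibitem{HK} K.~Hashimoto and A.~Kanazawa, \emph{Calabi--Yau threefolds of type K (I): classification}, arXiv:1409.7601.
\bibitem{Ka} Y.~Kawamata, \emph{On the plurigenera of minimal algebraic $3$-folds with $K\equiv0$}, Math. Ann. \textbf{275} (1986).
\bibitem{Ko} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).
\bibitem{MP} R.~Miranda and U.~Persson, \emph{On extremal rational elliptic surfaces}, Math. Z. \textbf{193} (1986).
\bibitem{MZ} M.~Miyanishi and D.-Q.~Zhang, \emph{Gorenstein log del Pezzo surfaces of rank one}, J. Algebra \textbf{118} (1988); \emph{Gorenstein log del Pezzo surfaces II}, J. Algebra \textbf{156} (1993).
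\bibitem{Mu} S.~Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. \textbf{94} (1988).
\bibitem{OS} K.~Oguiso and J.~Sakurai, \emph{Calabi--Yau threefolds of quotient type}, Asian J. Math. \textbf{5} (2001).
\bibitem{OSh} K.~Oguiso and T.~Shioda, \emph{The Mordell--Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Paul. \textbf{40} (1991).
\bibitem{Schn} C.~Schnell, \emph{The fundamental group is not a derived invariant}, in: Derived categories in algebraic geometry, Eur. Math. Soc., 2012.
\bibitem{Sch} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988).
\bibitem{Ta} S.~Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. \textbf{14} (2003).
\end{thebibliography}
\end{document}
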